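\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cc}{\mathfrak c}
\newcommand{\ff}{\mathfrak f}
\newcommand{\PP}{\mathfrak P}
\newcommand{\QQ}{\mathfrak Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Level data of ray class fields]{Conductors and uniqueness of level data for ray class fields of orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kopp and Lagarias attached a ray class field to each order of a number field $K$ and each modulus of that order. We extend their splitting law to all primes and find the exact conductor. We then determine the degrees in which the field determines the data. Primitive data correspond bijectively to ray class fields if and only if $[K:\Q]\le2$, and primitive orders correspond bijectively to ring class fields if and only if $[K:\Q]\le3$. Apart from an unavoidable ambiguity at $2$, the correspondence is injective on a set of density one: among the moduli of a fixed order in every degree, among all moduli in degree at most $4$, and among all orders in degree at most $5$. We prove unconditionally that the bounds $4$ and $5$ are optimal.
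\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the class field theory of orders. Let $K$ be a number field of degree $n$. A \emph{level datum} $(\OO;\mm,\Sigma)$ consists of an order $\OO$ of $K$, a nonzero ideal $\mm$ of $\OO$, and a set $\Sigma$ of real places. Kopp and Lagarias \cite{KL} attach to it a ray class group $\Cl_{\mm,\Sigma}(\OO)$ and a ray class field $H^{\OO}_{\mm,\Sigma}$, and they point out that different data can give the same field. Our aim is to find out how much of the datum can be recovered from the field.

\subsection{Background}

Write $(\mm:\OO_K)$ for the largest $\OO_K$-ideal inside $\mm$. The main theorems of \cite[Thms.~1.1--1.3]{KL} are as follows.
\begin{enumerate}
\item[(KL1)] Among abelian extensions of $K$, the field $H^{\OO}_{\mm,\Sigma}$ is characterized by a splitting law. A prime $\PP\nmid(\mm:\OO_K)$ splits completely exactly when $\PP\cap\OO$ has a generator in $1+\mm$ that is positive at $\Sigma$.
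\item[(KL2)] One has $H^{\OO_K}_{\mm\OO_K,\Sigma}\subseteq H^{\OO}_{\mm,\Sigma}\subseteq H^{\OO_K}_{(\mm:\OO_K),\Sigma}$.
\item[(KL3)] There is an isomorphism $\Cl_{\mm,\Sigma}(\OO)\cong\operatorname{Gal}(H^{\OO}_{\mm,\Sigma}/K)$ taking $[\PP\cap\OO]$ to the Frobenius of $\PP$, for $\PP\nmid(\mm:\OO_K)$.
\end{enumerate}
For the maximal order, Takagi's theory gives more. The decomposition law covers every prime, every abelian extension has a least modulus, and ray class fields are in bijection with their conductors. We ask which of these statements extend to orders.

\subsection{The decomposition law at all primes}

Our first result removes the coprimality hypothesis from (KL1) and replaces the upper bound in (KL2) by the exact conductor.

\begin{thm}\label{thm1}
Let $(\OO;\mm,\Sigma)$ be a level datum, let $H=H^{\OO}_{\mm,\Sigma}$, and let $\PP$ be any nonzero prime of $\OO_K$. Write $(\mm:\OO_K)=\PP^c\cc$ with $\PP\nmid\cc$. For integers $i\ge0$ put
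\[
\OO^{(i)}=\OO+\PP^i\cc,\qquad \mm^{(i)}=\mm+\PP^i\cc,\qquad h_i=\#\Cl_{\mm^{(i)},\Sigma}(\OO^{(i)}).
\]
\begin{enumerate}
\item The fixed field of the $i$-th upper ramification group of $H/K$ at $\PP$ is the ray class field of $(\OO^{(i)};\mm^{(i)},\Sigma)$.
\item The ramification index of $\PP$ in $H$ is $h_c/h_0$. Its residue degree is the order of $[\PP\cap\OO^{(0)}]$ in $\Cl_{\mm^{(0)},\Sigma}(\OO^{(0)})$.
\item The exponent of $\PP$ in the conductor of $H/K$ is $\min\{i:h_i=h_c\}$. Its exponent in the discriminant is $\sum_{i<c}(h_c-h_i)$.
\end{enumerate}
\end{thm}

\subsection{Primitive level data}

A \emph{level} is an additive subgroup of finite index in $\OO_K$ that is closed under multiplication. A level $\mm$ is an ideal of $\Z+\mm$, so the levels are exactly the nonzero ideals of orders. The orders are the levels containing $1$. We will see that $H^{\OO}_{\mm,\Sigma}$ depends only on the \emph{pair} $(\mm,\Sigma)$, and we write it as $H_{\mm,\Sigma}$. The ring class field of $\OO$ is $H_{\OO,\emptyset}$.

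Write $(\mm,\Sigma)\le(\mm',\Sigma')$ if $\mm\subseteq\mm'$ and $\Sigma\supseteq\Sigma'$. A pair is \emph{primitive} if no strictly greater pair has the same field. An order $\OO$ is primitive if $(\OO,\emptyset)$ is. Every ray class field of an order comes from some primitive pair.

\begin{thm}\label{thm2}
If $(\mm,\Sigma)$ is primitive, then $H_{\mm,\Sigma}/K$ has conductor $((\mm:\OO_K),\Sigma)$. Moreover, the following are equivalent:
\begin{enumerate}
\item[(a)] $n\le2$;
\item[(b)] for each finite abelian $L/K$ there is a greatest pair with $L\subseteq H_{\mm,\Sigma}$;
\item[(c)] distinct primitive pairs have distinct ray class fields.
\end{enumerate}
The following are also equivalent:
\begin{enumerate}
\item[(a$'$)] $n\le3$;
\item[(b$'$)] for each $L/K$ contained in a ring class field there is a greatest order $\OO$ with $L\subseteq H_{\OO,\emptyset}$;
\item[(c$'$)] distinct primitive orders have distinct ring class fields.
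\end{enumerate}
\end{thm}

\subsection{Typical level data}

For a rational prime $p$, put $\mm_p=\mm\otimes\Z_p$ and
\[
U(\mm_p)=\OO_{K,p}^\times\cap(1+\mm_p).
\]
Call $(\mm,\Sigma)$ \emph{rigid at $p$} if, for every pair $(\mm',\Sigma')$,
\[
H_{\mm,\Sigma}\subseteq H_{\mm',\Sigma'}\quad\Longrightarrow\quad U(\mm'_p)\subseteq U(\mm_p)\ \text{ and }\ \Sigma'\supseteq\Sigma.
\]
Call it \emph{rigid} if it is rigid at every $p$. For odd $p$, the inclusion of unit groups is equivalent to $\mm'_p\subseteq\mm_p$. At $2$ nothing stronger can be asked, since the field depends on $\mm_2$ only through $U(\mm_2)$. Thus two rigid pairs with the same field agree away from $2$. The conductor of the field of a rigid pair is $((\mm:\OO_K),\Sigma)$, after deleting the primes of norm $2$ that occur with exponent $1$ (Lemma~\ref{lem:cond}).

Fix $K$ and $\Sigma$. We consider three families $\FF$ of levels:
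\begin{enumerate}
\item[(I)] the nonzero ideals of a fixed order $\OO$;
\item[(L)] all levels;
\item[(O)] all orders, where we take $n\ge2$ and $\Sigma=\emptyset$.
\end{enumerate}
``Almost all'' means natural density one when $\FF$ is ordered by $[\OO_K:\mm]$.

\begin{thm}\label{thm3}
Let $\FF$ be one of these families.
\begin{enumerate}
\item In every degree, and for every fixed $z$, almost all $\mm\in\FF$ give a pair $(\mm,\Sigma)$ that is rigid at all $p\le z$ and at all $p$ with $p^2\nmid[\OO_K:\mm]$.
\item Almost all $\mm\in\FF$ give a rigid pair in case \textup{(I)} for every $n$, in case \textup{(L)} for $n\le4$, and in case \textup{(O)} for $n\le5$.
\end{enumerate}
\end{thm}

One would like (2) to hold in all degrees. Our last result shows that it fails in the first degree not covered, in both cases.

\begin{thm}\label{thm4}
Let $\FF$ be the family \textup{(L)} for the quintic field $\Q(\zeta_{11})^+$, or the family \textup{(O)} for the sextic field $\Q(\zeta_{13})^+$. Then almost every $\mm\in\FF$ has odd prime index in a member of $\FF$ with the same field, and so is neither rigid nor primitive. If $N(X)$ counts the members of index at most $X$, then these members give only $o(N(X))$ distinct fields.
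\end{thm}

\subsection{Prior work}

Ring class fields of arbitrary orders were constructed by Lv and Deng \cite{LD}. Campagna and Pengo \cite[Sec.~4]{CP} defined ray class fields of orders id\`elically. Proposition~\ref{prop:idele} shows that their fields are those of \cite{KL}, a comparison left open in \cite[Sec.~9]{KL}. The conductor of an imaginary quadratic ring class field is classical \cite[Sec.~9]{Cox}. Bisson and Streng \cite{BS} study the related problem of distinguishing quartic CM orders by their polarized class groups. The obstruction behind Theorem~\ref{thm2} is that a sum of two orders need not be an order; Kopp \cite{Kopp} gives an example in degree $7$.

Our control of units by auxiliary primes follows Chevalley \cite{Ch}. The counting rests on du Sautoy and Grunewald \cite{dSG}. Orders of degree at most $5$ were counted by Kaplan, Marcinek and Takloo-Bighash \cite{KMT}, and Lemma~\ref{lem:subrings} uses their method of $p$-adic volumes together with Liu's decomposition into local subrings \cite{Liu}. The orders $\Z_p+p\Lambda$ used for Theorem~\ref{thm4} appear in Brakenhoff \cite{Br}.

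Theorem~\ref{thm4} needs many non-Wieferich primes for units. Bachmann \cite{Ba}, adapting a determinant method of Matsusaka, recently proved that there are infinitely many non-Wieferich primes to base $2$, and a positive proportion is obtained in \cite{NW}. The idea of applying determinants and truncated harmonic sums to Wieferich primes is theirs. We prove the statement we need for cyclotomic units in Proposition~\ref{prop:wief}.

\subsection{Contents of the paper}

Section~\ref{sec:norm} finds the norm group of $H_{\mm,\Sigma}$ and proves Theorem~\ref{thm1}. Section~\ref{sec:units} constructs congruence conditions that cut down the global units. Section~\ref{sec:prim} proves Theorem~\ref{thm2}. Section~\ref{sec:count} gives the counting estimates, and Sections~\ref{sec:typ} and~\ref{sec:fail} prove Theorems~\ref{thm3} and~\ref{thm4}. Standard class field theory is used throughout.

\subsection{Notation}

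\begin{itemize}
\item $E=\OO_K^\times$, and $\OO_\PP$ is the completion of $\OO_K$ at $\PP$.
\item $U^{(0)}_\PP=\OO_\PP^\times$, and $U^{(i)}_\PP=1+\PP^i\OO_\PP$ for $i\ge1$.
\item $U(\mm)=\prod_pU(\mm_p)$ and $\widehat\mm=\prod_p\mm_p$.
\item $U_\Sigma$ is the group of elements of $(K\otimes\mathbb R)^\times$ that are positive at $\Sigma$.
\item $E^{(p)}$, for a given pair $(\mm,\Sigma)$, is the group of $u\in E$ that are positive at $\Sigma$ and lie in $U(\mm_q)$ for every prime $q\ne p$.
\end{itemize}

\section{Norm groups of ray class fields of orders}\label{sec:norm}

\subsection{Unit groups of levels}

The set $U(\mm_p)$ is an open and closed submonoid of a profinite group, so it is a subgroup. Let $\overline\mm_p$ be the image of $\mm_p$ in $\prod_{\PP\mid p}\OO_K/\PP$. It is finite and reduced, hence a product of finite fields $k$. For $x\in\mm_p$,
\begin{equation}\label{eq:unit}
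1+x\in U(\mm_p)\iff\text{no component of $\overline x\in\textstyle\prod k$ equals $-1$}.
\end{equation}
If $|k|>2$, then $k\setminus\{-1\}$ spans $k$ additively. Hence for odd $p$ the set $U(\mm_p)-1$ spans $\mm_p$, and $U(\mm'_p)\subseteq U(\mm_p)$ is equivalent to $\mm'_p\subseteq\mm_p$.

\begin{prop}\label{prop:sum}
If $\mm$, $\mm'$ and $\mm+\mm'$ are levels, then $U(\mm+\mm')=U(\mm)U(\mm')$.
\end{prop}

\begin{proof}
Fix $p$ and put $M_1=\mm_p$, $M_2=\mm'_p$, $M_0=M_1\cap M_2$ and $M_3=M_1+M_2$. Additive Haar measure $\mu$ restricts to a Haar measure on $\OO_{K,p}^\times$. We have $\mu(M_0)\mu(M_3)=\mu(M_1)\mu(M_2)$ and $U(M_0)=U(M_1)\cap U(M_2)$. It therefore suffices to prove $\delta_0\delta_3=\delta_1\delta_2$, where $\delta_i=\mu(U(M_i))/\mu(M_i)$. By \eqref{eq:unit}, $\delta_i=\prod(1-|k|^{-1})$, taken over the field factors of $\overline M_i$.

For $x\in M_i$, the Teichm\"uller representative $\lim_jx^{p^{j!}}$ of $\overline x$ lies in $M_i$. Hence $\overline M_0=\overline M_1\cap\overline M_2$. Also $\overline M_3=\overline M_1+\overline M_2$. Let $W_i$ be the $\Z_p$-span of the Teichm\"uller representatives of $\overline M_i$, which is the product of the Witt rings $W(k)$. The complex of free $\Z_p$-modules
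\[
0\to W_0\to W_1\oplus W_2\to W_3\to0
\]
is exact modulo $p$, so it is exact. It commutes with the Frobenius $\phi$, whose characteristic polynomial on $W(\F_{p^f})$ is $T^f-1$. Thus $\delta_i=\det(1-\phi/p\mid W_i\otimes\Q)$, and the identity follows.
\end{proof}

\subsection{The id\`elic description}

\begin{prop}\label{prop:idele}
The field $H^{\OO}_{\mm,\Sigma}$ is the class field of the group of id\`eles $\mathcal N(\mm,\Sigma)=K^\times(U(\mm)\times U_\Sigma)$.
\end{prop}

\begin{proof}
We check the splitting law (KL1) for this class field. Let $\PP\nmid(\mm:\OO_K)$. Then $\OO_\PP$ is a direct factor of both $\widehat\mm$ and $\widehat\OO$, so $\PP$ is unramified. Let $\varpi$ be the finite id\`ele that is a uniformizer at $\PP$ and $1$ elsewhere. It lies in $1+\widehat\mm$ and generates $(\PP\cap\OO)\widehat\OO$.

The prime $\PP$ splits completely if and only if some $\pi\in K^\times$, positive at $\Sigma$, lies in $\varpi U(\mm)$. Such a $\pi$ lies in $1+\mm$ and generates $\PP\cap\OO$, because $U(\mm)\subseteq\widehat\OO^\times$. Conversely, suppose $\pi\in1+\mm$ generates $\PP\cap\OO$. Then $\pi/\varpi\in\widehat\OO^\times$ differs from $\pi$ only in the factor $\OO_\PP$, so it lies in $U(\mm)$.
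\end{proof}

In particular the field depends only on $(\mm,\Sigma)$.

\begin{cor}\label{cor:norm}
\begin{enumerate}
\item If $\mm+\mm'$ is a level, then $H_{\mm,\Sigma}\cap H_{\mm',\Sigma'}=H_{\mm+\mm',\Sigma\cap\Sigma'}$.
\item If $H_{\mm,\Sigma}\subseteq H_{\mm',\Sigma'}$, then $U(\mm'_p)\subseteq E^{(p)}U(\mm_p)$, where $E^{(p)}$ belongs to $(\mm,\Sigma)$. The converse holds if $\Sigma'=\Sigma$ and $\mm'_q=\mm_q$ for all $q\neq p$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from Proposition~\ref{prop:sum}. For (2), regard $x\in\OO_{K,p}^\times$ as an id\`ele equal to $1$ away from $p$. If $x=uy$ with $u\in K^\times$ and $y\in U(\mm)\times U_\Sigma$, then $u$ is a unit, and the components away from $p$ show that $u\in E^{(p)}$. Every $u\in E^{(p)}$ arises in this way. Hence $\mathcal N(\mm,\Sigma)\cap\OO_{K,p}^\times=E^{(p)}U(\mm_p)$, which gives both assertions.
\end{proof}

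\subsection{Proof of Theorem~\ref{thm1}}

The lattice $\mm^{(i)}$ is an ideal of the order $\OO^{(i)}$. The factors of $U(\PP^i\cc)$ away from $\PP$ lie in $U(\mm)$, so Proposition~\ref{prop:sum} gives
\[
U(\mm^{(i)})=U(\mm)U(\PP^i\cc)=U(\mm)U^{(i)}_\PP.
\]
The reciprocity map takes $U^{(i)}_\PP$ onto the $i$-th upper ramification group. This proves (1).

The datum for $i=c$ is the original one, so $h_c=[H:K]$. The datum for $i=0$ gives the inertia field. Since $\cc\subseteq\mm^{(0)}$, statement (KL3) applies to $\PP$ in that field, which proves (2). Finally, exactly $h_c-h_i$ characters of $\operatorname{Gal}(H/K)$ have conductor exponent greater than $i$ at $\PP$. The conductor--discriminant formula now gives (3). \qed

\begin{eg}
Take $\OO=\Z[2\sqrt2]$, $\mm=7\OO$, one real place, and $\PP=(\sqrt2)$. Then $(\mm:\OO_K)=7\PP^2$ and $\mm^{(0)}=\mm^{(1)}=7\OO_K$. The class numbers computed in \cite[Sec.~8]{KL} are $h_0=h_1=6$ and $h_2=12$. So $\PP$ has ramification index $2$, conductor exponent $2$ and discriminant exponent $12$.
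\end{eg}

\section{Auxiliary congruence conditions on units}\label{sec:units}

Let $\widetilde K$ be any finite Galois extension of $\Q$ containing $K$ and $\sqrt{-1}$. An \emph{auxiliary prime} is a prime $\QQ$ of $\widetilde K$ above an odd prime $q$ that splits completely. For distinct embeddings $\sigma,\tau:K\to\widetilde K$, define an ideal and an order by
\[
\mm(\sigma,\QQ)=\{x\in\OO_K:\sigma x\in\QQ\},\qquad
\mm(\sigma/\tau,\QQ)=\{x\in\OO_K:\sigma x-\tau x\in\QQ\}.
\]
For $\chi=\sigma$ or $\chi=\sigma/\tau$, a unit $u$ lies in $U(\mm(\chi,\QQ)_q)$ exactly when $\chi(u)\equiv1\pmod\QQ$.

Let $\mathcal X$ be either the set of all $\sigma$ or the set of all $\sigma/\tau$. The common kernel $Z$ of $\mathcal X$ on $E$ is $\{1\}$ in the first case and $\{\pm1\}$ in the second.

\begin{lem}\label{lem:chev}
For every $M\ge1$ there are finitely many $\chi_i\in\mathcal X$ and sets $\mathcal Q_i$ of auxiliary primes, each of positive density, with the following property. If $u\in E$, and for each $i$ one has $\chi_i(u)\equiv1$ modulo some prime of $\mathcal Q_i$, then $u\in ZE^M$.
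\end{lem}

\begin{proof}
Let $t$ annihilate the torsion in the cokernel of $(\chi)_\chi:E\to(\OO_{\widetilde K}^\times)^{\mathcal X}$. If every $\chi(u)$ is an $Mt$-th power, then $u\in ZE^M$.

Let $\eta$ be a nontrivial class of units of $\widetilde K$ modulo $Mt$-th powers. Since $\sqrt{-1}\in\widetilde K$, the Grunwald--Wang theorem says that an element which is an $Mt$-th power in all but finitely many completions is a global $Mt$-th power. So $\eta$ is a non-residue at infinitely many primes. By Chebotarev's theorem it is a non-residue on a set $\mathcal Q_\eta$ of auxiliary primes of positive density. The finitely many pairs $(\chi,\mathcal Q_\eta)$ have the required property.
\end{proof}

\begin{lem}\label{lem:cyclic}
Suppose $E$ is infinite. There is a unit $u\ne1$ in $1+4\OO_K$ such that, for every $t\ge1$, some order $\OO$ of odd index has the following property: $\OO^\times$ and $\langle-1,u\rangle$ have the same image in $(\OO_K/2^t\OO_K)^\times$.
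\end{lem}

\begin{proof}
We first recall a standard fact. For multiplicatively independent units $\gamma_1,\dots,\gamma_s$ of $\widetilde K$, the $2$-adic valuations of their orders modulo an auxiliary prime can be prescribed arbitrarily. Indeed, by Kummer theory the Galois group of the extension generated by all their $2$-power roots is open in $\Z_2^s\rtimes\Z_2^\times$. If the Frobenius at $\QQ$ is $((b_j),q)$, then the order of $\gamma_j$ has valuation $\max(0,v_2(q-1)-v_2(b_j))$. Now apply Chebotarev's theorem, with $v_2(q-1)$ large.

Use the characters $\sigma/\tau$. By Lemma~\ref{lem:chev}, a finite intersection $\OO'$ of orders $\mm(\chi,\QQ)$ has unit group $\pm\Gamma$ with $\Gamma\subseteq1+4\OO_K$. The group $\Gamma$ is free of some rank $r\ge1$. Each $\chi(\Gamma)$ is also free, since its elements are $1$ modulo $4$. The $\chi$ are jointly injective on $\Gamma$. So there are $r-1$ independent homomorphisms $\lambda_i\circ\chi_i:\Gamma\to\Z$, where $\lambda_i$ is a coordinate function for a basis of $\chi_i(\Gamma)$. Let $u$ generate their common kernel. For large $e$, any element of $\Gamma$ on which all of them are divisible by $2^e$ lies in $\langle u\rangle\Gamma^{2^t}$.

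Choose $\QQ_i$ modulo which the basis element belonging to $\lambda_i$ has order divisible by $2^e$, while the other basis elements have odd order. Put $\OO=\OO'\cap\bigcap_i\mm(\chi_i,\QQ_i)$. Then $\OO^\times\cap\Gamma$ lies in $\langle u\rangle\Gamma^{2^t}$ and contains an odd power of $u$. The image of $\Gamma$ modulo $2^t$ has exponent dividing $2^t$, and the lemma follows.
\end{proof}

\section{Primitive level data}\label{sec:prim}

\subsection{Sums of levels}

\begin{lem}\label{lem:small}
If $n\le2$, a sum of two levels is a level. If $n\le3$, a sum of two orders is an order.
\end{lem}

\begin{proof}
Let $R$ be the level generated by $\mm$ and $\mm'$. Their images in $R/pR$ are subalgebras that generate it. Suppose the sum of the images is a proper subspace. In the first case it has dimension at most $1$. In the second it has dimension at most $2$, and both images contain $1$. Either way the sum equals one of the images, which is impossible. So $\mm+\mm'+pR=R$ for all $p$, and $\mm+\mm'=R$.
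\end{proof}

In higher degree we use the algebra $B=\F_2[X,Y]/(X^2,Y^2)$ and its maximal ideal $I$.

\begin{lem}\label{lem:ring}
Let $n\ge3$ and $x\in4\OO_K\setminus\Z$. There are $t\ge2$, a level $R$ containing $x$ and $2^t\OO_K$, and a homomorphism $\pi:R\to B$ with $\pi(x)=X$ and $\pi(2^t\OO_K)=0$, such that:
\begin{enumerate}
\item if $n\ge4$, then $R$ is an order in $\Z+4\OO_K$ and $\pi(R)=B$;
\item if $n=3$, then $R\subseteq4\OO_K$ and $\pi(R)=I$.
\end{enumerate}
\end{lem}

\begin{proof}
It suffices to construct $\pi$ on a ring $R_0$ of any rank. We can then take $R=R_0+2^t\OO_K$, with $t$ so large that $R_0\cap2^t\OO_K\subseteq2R_0$. Let $f(T)$ be the minimal polynomial of $x$, of degree $d\ge2$. Its coefficient of $T^i$ is divisible by $4^{d-i}$.

Suppose $d\ge4$. The ring $\Z[T,T^2/2]$ has basis $e_j=T^j/2^{\lfloor j/2\rfloor}$. It maps onto $B$ by $T\mapsto X$ and $T^2/2\mapsto Y$, and this map kills $e_j$ for $j\ge4$. The kernel of evaluation at $x$ is spanned by the elements $T^{j-d}f/2^{\lfloor j/2\rfloor}$ with $j\ge d$, because each of these is $e_j$ plus a combination of earlier $e_i$ with even coefficients. So the map to $B$ factors through $R_0=\Z[x,x^2/2]$.

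Suppose $d<4\le n$. Choose $y\in4\OO_K$ of degree $d'\ge2$ over $\Q(x)$. After multiplying $y$ by an integer, the non-leading coefficients of its minimal polynomial over $\Q(x)$ lie in $2\Z[x]$. Then $R_0=\Z[x,y]$ has $R_0/2R_0=\F_2[X,Y]/(X^d,Y^{d'})$, which maps onto $B$.

Suppose $n=3$. Apply the first argument to $(0,x)\in\Q\times K$, whose minimal polynomial $Tf(T)$ has degree $4$. Let $R_0$ consist of the elements of the resulting ring with first coordinate $0$. It is the span of $x$, $x^2/2$ and $x^3/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}

Let $(\ff,\Sigma')$ be the conductor of $H_{\mm,\Sigma}$. By (KL2), $\ff\supseteq(\mm:\OO_K)$ and $\Sigma'\subseteq\Sigma$. Corollary~\ref{cor:norm}(1) gives $H_{\mm,\Sigma}=H_{\mm+\ff,\Sigma'}$. For a primitive pair this forces $\ff\subseteq\mm$ and $\Sigma'=\Sigma$, which proves the first assertion.

Assume (a). The pairs whose field contains $L$ form a nonempty set satisfying the ascending chain condition. By Lemma~\ref{lem:small} and Corollary~\ref{cor:norm}(1), any two of them have an upper bound in the set. This gives (b). If $L$ is itself the field of a pair, then the greatest pair in (b) has field $L$ and is the only primitive pair with that field. This gives (c). The same arguments show (a$'$)$\Rightarrow$(b$'$)$\Rightarrow$(c$'$).

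It remains to refute (c) for $n=3$ and (c$'$) for $n\ge4$, since (c) implies (c$'$). Here $E$ is infinite. Take $u$ from Lemma~\ref{lem:cyclic}, then $R,\pi,t$ from Lemma~\ref{lem:ring} with $x=u-1$, and then $\OO$ from Lemma~\ref{lem:cyclic} for this $t$. The rule $1+w\mapsto1+\pi(w)$ defines a surjection $\pi_*:U(R_2)\to1+I$, where $R_2=R\otimes\Z_2$. The group $1+I$ has order $8$. The elements $g=1+X=\pi_*(u)$ and $h=1+Y$ generate a subgroup $V$ of order $4$.

For $b\in\{h,gh\}$ put
\[
\mm^b=\pi^{-1}(\F_2+\F_2b)\cap\OO.
\]
These are levels, and they are orders if $n\ge4$. Together they generate the level $R\cap\OO$, as one checks at each prime. With $\Sigma=\emptyset$, all three levels have $E^{(2)}=\OO^\times$. Since $U(\mm^b_2)=\pi_*^{-1}\{1,b\}$ contains $1+2^t\OO_{K,2}$, we obtain
\[
E^{(2)}U(\mm^b_2)=\pm\,\pi_*^{-1}(V)\qquad\text{for both values of }b.
\]
This group does not contain $U(R_2)$. Indeed, if $n\ge4$ then $-1\in\ker\pi_*$, and if $n=3$ then $U(R_2)\subseteq1+4\OO_{K,2}$ is disjoint from its negative.

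By Corollary~\ref{cor:norm}(2), the levels $\mm^h$ and $\mm^{gh}$ have the same field $L$, and $L\not\subseteq H_{R\cap\OO,\emptyset}$. Enlarge each of them to a primitive level with field $L$. If the two results were equal, this level would contain $R\cap\OO$, giving $L\subseteq H_{R\cap\OO,\emptyset}$. So they are distinct. \qed

\section{Counting levels and orders}\label{sec:count}

\subsection{Subrings of small rank}

\begin{lem}\label{lem:subrings}
Let $e\ge1$ and $\eps>0$. The number of unital subrings of index $p^e$ in $\Z_p^{r+1}$ is $O_{e,\eps}(p^{e-1+\eps})$ if $r\le5$. It is $O_{e,\eps}(p^{e-2+\eps})$ if $r\le4$ and $e\ge2$.
\end{lem}

\begin{proof}
A subring is a product of local subrings on the blocks of a partition of the coordinates, so it suffices to count local ones. Such a ring is determined by its elements with zeroth coordinate $0$, which form a lattice in $p\Z_p^r$. Apply row reduction, always pivoting on an entry of least valuation. After permuting coordinates, the lattice has a basis $p^{\lambda_i}v_i$, where $1\le\lambda_1\le\dots\le\lambda_r$, $\sum\lambda_i=e$, and the $v_i$ are the rows of an upper unitriangular matrix over $\Z_p$.

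Fix $\lambda$. The matrices giving one lattice have measure $p^{-\sum_{i<j}(\lambda_j-\lambda_i)}$. So we must bound $p^{e+\Phi}\mu(\Omega)$, where $\Phi=\sum_i(2i-r-2)\lambda_i$ and $\Omega$ is the set of matrices giving a ring. For $r=1,2$ we have $\Phi=-e$ and $\Phi=-2\lambda_1$, and $\mu(\Omega)\le1$ suffices.

Let $v_k^*$ be the dual basis. On $\Omega$, the number $c_{jk}=v_k^*(v_1v_j)$ has valuation at least $\lambda_k-\lambda_j-\lambda_1$. As far as the rank allows, write
\begin{gather*}
v_1=(1,a_2,\dots,a_r),\qquad v_2=(0,1,b,\dots),\\
v_4^*=(*,w_2,w_3,1,0),\qquad v_5^*=(*,y_2,y_3,y_4,1).
\end{gather*}
The variables $a_i,b,w_i,y_i$ arise from the matrix entries by a triangular change of variables that preserves measure. Put $A_i=a_i(a_i-1)$ and $d_i=a_i-a_5$. For $j<k$ we may subtract any multiple of $v_j$ from $v_1v_j$ without changing $c_{jk}$. This gives
\begin{align*}
c_{13}&=A_3-bA_2, & c_{15}&=A_5+A_2y_2+A_3y_3+A_4y_4,\\
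c_{14}&=A_4+A_2w_2+A_3w_3, & c_{25}&=d_2y_2-d_4w_2y_4+bc_{35},\\
c_{24}&=(a_2-a_4)w_2+(a_3-a_4)w_3b, & c_{35}&=d_3y_3-d_4w_3y_4.
\end{align*}
The right-hand column is affine in $y_2,y_3,y_4$, with determinant
\[
D=A_2d_3d_4w_2+d_2(A_4d_3+A_3d_4w_3).
\]

We impose the conditions in the following table and integrate first over the listed variables. Here $J$ is the Jacobian, which does not involve those variables, and $T$ is the sum of the required valuations.
\[
\begin{array}{c|l|l|l|l}
r&\text{conditions}&\text{variables}&J&T-\Phi\\\hline
3&c_{13}&b&A_2&\lambda_1+\lambda_2\\
4&c_{24},c_{14}&b,w_2&A_2w_3(a_3-a_4)&\lambda_1+\lambda_2\\
5&c_{15},c_{25},c_{35},c_{24}&y_2,y_3,y_4,b&Dw_3(a_3-a_4)&\lambda_2
\end{array}
\]
For $0<s<1$ we get $\mu(\Omega)\le\int\min(1,p^{-T}|J|^{-1})\le p^{-sT}\int|J|^{-s}$. The lemma follows on taking $s$ close to $1$, once we show $\int|J|^{-s}\ll_s1$ uniformly in $p$.

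This is clear for $r=3,4$. For $r=5$ we use $\int_{\Z_p}|\beta x+\gamma|^{-s}dx\ll_s\max(|\beta|,|\gamma|)^{-s}$. Integration over $w_2$ replaces $D$ by $d_2(A_4d_3+A_3d_4w_3)$. Integration over $a_2$ removes $d_2$, and integration over $a_5$ replaces the other factor by $A_4+A_3w_3$. For each $w_3$, either $|A_4+A_3w_3|\ge|A_4|$ or $|w_3|=|A_4/A_3|$. Hence
\[
\int|w_3(A_4+A_3w_3)|^{-s}\,dw_3\ll_s|A_4|^{-s}.
\]
What remains is $\int|A_4(a_3-a_4)|^{-s}\ll_s1$.
\end{proof}

\subsection{Growth of the three families}

Let $\|\mm\|$ be the index of $\mm$ in the largest member of $\FF$. Let $a(d)$ count the members with $\|\mm\|=d$, and put $N(X)=\sum_{d\le X}a(d)$. The completions $\mm_p$ can be chosen independently, so $a$ is multiplicative.

If $p$ splits completely in $K$, the local orders are the unital subrings of finite index in $\Z_p^n$. The local levels correspond to such subrings of $\Z_p^{n+1}$, with the same index, by $\mm_p\mapsto\Z_p\cdot1+(0\times\mm_p)$.

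\begin{prop}\label{prop:count}
For each family there is $\alpha\ge1$ with the following properties.
\begin{enumerate}
\item $N(X)\sim CX^\alpha(\log X)^\beta$ for some $C>0$ and $\beta\ge0$.
\item $\sum_{e\ge1}a(p^e)p^{-\alpha e}\ll1/p$ for all $p$.
\item There are $e\ge1$ and a number field $K_0\supseteq K$ such that $a(p^e)\gg p^{\alpha e-1}$ for all large $p$ that split completely in $K_0$.
\item $\alpha=1$ in case \textup{(I)}, in case \textup{(L)} for $n\le5$, and in case \textup{(O)} for $n\le6$.
\item In the cases of Theorem~\textup{\ref{thm3}(2)}, $\sum_{e\ge2}a(p^e)p^{-e}\ll p^{-2}$.
\end{enumerate}
\end{prop}

\begin{proof}
In case (I), the ideal $\mm_p$ lies between $(\OO:\OO_K)\mm\OO_{K,p}$ and $\mm\OO_{K,p}$. So every Euler factor of $\sum a(d)d^{-s}$ converges for $s>0$. All but finitely many factors are those of the Dedekind zeta function, and all the assertions follow.

In the other cases $\sum a(d)d^{-s}$ counts the subrings of a lattice with a bilinear product. For (O), write $\OO_K=\Z\oplus\Lambda$ and project the product to $\Lambda$. Let $\alpha$ be the abscissa of convergence. The members of prime index show that $\alpha\ge1$.

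We use the following results of du Sautoy and Grunewald \cite{dSG}; see also \cite[Sec.~1.2, Thm.~2.2, Prop.~2.5]{Su}. Assertion (1) holds, every Euler factor converges at $\alpha$, and for large $p$
\begin{equation}\label{eq:cone}
\sum_{e\ge0}a(p^e)p^{-es}=\sum_{S}\gamma_S(p)\prod_{j\in S}\frac{p^{-A_js-B_j}}{1-p^{-A_js-B_j}}.
\end{equation}
Here $S$ runs over certain subsets of a finite index set. The integers $A_j\ge0$ and $B_j$ are independent of $p$, and $B_j\ge1$ when $A_j=0$. The coefficients are $\gamma_S(p)=(1+O(1/p))p^{-\dim V_S}\#V_S(\F_p)$, where the $V_S$ are strata of a normal crossings configuration over $\Q$. We discard empty strata. If $j\in S$, then $V_S$ lies in the closure of $V_{\{j\}}$, so every remaining index $j$ occurs as a singleton. By the Lang--Weil estimate, $\gamma_S(p)\ll1$ for all large $p$, and $\gamma_{\{j\}}(p)\gg1$ for large $p$ that split completely in a suitable $K_0\supseteq K$.

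For these split primes and $A_j>0$, we therefore have $a(p^{A_j})\gg p^{-B_j}$. It follows that $A_j\alpha+B_j\ge1$ for all $j$, and \eqref{eq:cone} gives (2). Equality holds for some $j$ with $A_j>0$, since otherwise the Euler product would converge at $\alpha$, contrary to (1). This gives (3), and (4) follows from (3) and Lemma~\ref{lem:subrings}.

In the cases of (5), the same lemma gives $A_j+B_j\ge2$ whenever $A_j\ge2$. Expand \eqref{eq:cone} at $s=1$. The terms with at least two factors $p^{-A_j-B_j}$ contribute $O(p^{-2})$ in total, and so do the single factors with $A_j\ge2$. This proves (5).
\end{proof}

By (1), $N(X/d)\ll d^{-\alpha}N(X)$. Consequently
\begin{equation}\label{eq:sieve}
\#\{\mm\in\FF:\|\mm\|\le X,\ \|\mm\|=dd',\ \gcd(d,d')=1\}\ll a(d)d^{-\alpha}N(X),
\end{equation}
uniformly in $d$ and $X$.

\begin{lem}\label{lem:turan}
Let $\mathcal P$ be a set of primes of positive lower density, and fix $e\ge1$. For large $p\in\mathcal P$, let $\mathcal B_p$ be a set of $\gg p^{\alpha e-1}$ local members of $\FF$ of index $p^e$. Then all but $o(N(X))$ of the $\mm\in\FF$ with $\|\mm\|\le X$ satisfy $\mm_p\in\mathcal B_p$ for at least two $p\in\mathcal P$ with $\log\log X<p\le\log X$.
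\end{lem}

\begin{proof}
We use Tur\'an's second moment method. Put $w_p=p^{-\alpha e}\#\mathcal B_p$ and $W=\sum w_p$, summed over the stated range. Then $W\to\infty$. For $p\ne p'$ in the range, the members with prescribed components in $\mathcal B_p$ and $\mathcal B_{p'}$ correspond to the members whose index is at most $X/(pp')^e$ and prime to $pp'$. By \eqref{eq:sieve} and Proposition~\ref{prop:count}(1),(2), there are $(1+o(1))(pp')^{-\alpha e}N(X)$ of these, uniformly in $p$ and $p'$. The analogous estimate holds for one prime. So the number of $p$ with $\mm_p\in\mathcal B_p$ has mean $(1+o(1))W$ and variance $o(W^2)$. Apply Chebyshev's inequality.
\end{proof}

\section{Ray class fields of typical level data}\label{sec:typ}

\subsection{Conductors of rigid pairs}

\begin{lem}\label{lem:cond}
Let $(\mm,\Sigma)$ be rigid at $p$, and let $\PP\mid p$ have exponent $c$ in $(\mm:\OO_K)$. Then $\PP$ has exponent $c$ in the conductor of $H_{\mm,\Sigma}$, unless $c=1$ and $\PP$ has norm $2$, when the exponent is $0$. The ramified real places are exactly those in $\Sigma$.
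\end{lem}

\begin{proof}
Let $i\le c$ be the exponent in the conductor. Apply rigidity with $(\mm',\Sigma')$ equal to the conductor. This gives the assertion on real places and the inclusion $U^{(i)}_\PP-1\subseteq\mm_p$. The set $U^{(i)}_\PP-1$ spans $\PP^i\OO_\PP$, so $c\le i$, except when $i=0$ and $\PP$ has norm $2$. In that case $U^{(0)}_\PP=U^{(1)}_\PP$, so $c\le1$. The same equality shows that a prime of norm $2$ never has conductor exponent $1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm3}}

We may enlarge $z$ so that it exceeds $2$, the primes ramified in $K$, and in case (I) the primes dividing $[\OO_K:\OO]$. Fix $\eps>0$. By \eqref{eq:sieve} and Proposition~\ref{prop:count}(2), there is $t$ such that all $\mm$ outside a set of upper density $\eps$ satisfy
\begin{equation}\label{eq:depth}
p^t\OO_{K,p}\subseteq\mm_p\qquad\text{for all }p\le z.
\end{equation}
Let $M$ be an even integer annihilating $(\OO_K/p^t\OO_K)^\times$ for all $p\le z$. Apply Lemma~\ref{lem:chev} with $\widetilde K\supseteq K_0$, using the characters $\sigma/\tau$ in case (O) and the characters $\sigma$ otherwise.

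Let $\QQ\in\mathcal Q_i$ lie over a large prime $q$. We claim that $\gg q^{\alpha e-1}$ local members of index $q^e$ lie in $\mm(\chi_i,\QQ)_q$, for a fixed $e$. In case (I) take $e=1$. Otherwise take $e$ from Proposition~\ref{prop:count}(3). On every proper unital subring of a power of $\Z_q$, some two coordinates are congruent modulo $q$. Containment in $\mm(\chi_i,\QQ)_q$ means that this happens for one specified pair of coordinates. The symmetric group is transitive on pairs, which proves the claim.

By Lemma~\ref{lem:turan}, almost every $\mm$ lies, for each $i$, in $\mm(\chi_i,\QQ)$ for two primes $\QQ\in\mathcal Q_i$ of different residue characteristics. Fix such an $\mm$ satisfying \eqref{eq:depth}. Whatever $p$ is, one of the two primes does not lie over it. Hence
\begin{equation}\label{eq:kill}
u\in E,\quad u\in U(\mm_q)\text{ for all }q\ne p\quad\Longrightarrow\quad u\in ZE^M.
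\end{equation}

Now suppose $H_{\mm,\Sigma}\subseteq H_{\mm',\Sigma'}$. If $\rho\in\Sigma\setminus\Sigma'$, then the id\`ele equal to $-1$ at $\rho$ and $1$ elsewhere lies in $\mathcal N(\mm,\Sigma)$. So some global unit in $U(\mm)$ is negative at $\rho$. This contradicts \eqref{eq:kill}, since $Z=1$ when $\Sigma\ne\emptyset$. Thus $\Sigma'\supseteq\Sigma$.

We have $Z\subseteq U(\mm_p)$, so Corollary~\ref{cor:norm}(2) gives $U(\mm'_p)\subseteq E^MU(\mm_p)$ for every $p$. The right side equals $U(\mm_p)$ if $p\le z$ or $p\nmid[\OO_K:\mm]$.

Suppose that $p>z$ divides the index exactly once. The image of $\mm_p$ in the \'etale algebra $\OO_K/p\OO_K$ has codimension one, and it is an ideal unless it contains $1$. So $\mm_p$ is the preimage of $A_0$ under a surjection $\OO_{K,p}\to A$, where $(A,A_0)$ is one of
\[
(\F_p,0),\qquad(\F_p\times\F_p,\F_p),\qquad(\F_{p^2},\F_p).
\]
Let $\psi$ be the Legendre symbol of the norm from $A$ to $\F_p$. It is trivial on $E^MU(\mm_p)$, hence on $U(\mm'_p)$. If the image of $\mm'_p$ were not contained in $A_0$, it would contain a field factor of $A$. Then \eqref{eq:unit} would give an element of $U(\mm'_p)$ with $\psi=-1$. Therefore $\mm'_p\subseteq\mm_p$. Letting $\eps\to0$ proves (1).

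In the cases of (2), by \eqref{eq:sieve} and Proposition~\ref{prop:count}(5), the members whose index is divisible by $p^2$ for some $p>z$ have upper density $O(1/z)$. Let $z\to\infty$. \qed

\section{Failure in degrees five and six}\label{sec:fail}

\subsection{Non-Wieferich primes for cyclotomic units}

Call a prime $p$ \emph{Wieferich for $K$} if every unit in $1+p\OO_K$ lies in $1+p^2\OO_K$.

\begin{prop}\label{prop:wief}
For $\ell\in\{11,13\}$, the primes that are not Wieferich for $K=\Q(\zeta_\ell)^+$ have positive lower density.
\end{prop}

\begin{proof}
For positive integers $k$ prime to $\ell$, put
\[
f(k)=f(-k)=-\frac1{2k}+\sum_{\substack{0<r\le k\\ r\equiv k\ (\ell)}}\frac1r.
\]
Checking the ranges $k>0$, $-\ell<k<0$ and $k<-\ell$ separately gives
\begin{equation}\label{eq:diff}
f(k+\ell)-f(k)=\frac1{2k}+\frac1{2(k+\ell)}\qquad(\ell\nmid k).
\end{equation}
Let $X$ be large, let $I=\{1\le i\le X:\ell\nmid i\}$, and put $\nu=\#I\sim(1-1/\ell)X$. We will bound a nonzero minor of
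\[
\mathbf A=\left(\frac{f(i)-f(j)}{i+j}\right)_{i,j\in I}
\]
from above and below. Call $i$ \emph{$p$-good} if no multiple of $p$ occurs in the sum defining $f(i)$.

\smallskip
\emph{Step 1: a congruence.} Let $p\nmid2\ell$ be Wieferich, and let $i,j\in I$ be $p$-good with $i+j=tp$. We show that $f(i)\equiv f(j)\pmod p$.

Work in $\Z_{(p)}[\zeta_\ell]$ and put $L(x)=\sum_{r=1}^{p-1}x^r/r$, so that $L(1)\equiv0\pmod p$. For a primitive $\ell$-th root of unity $\zeta$, the binomial theorem gives
\[
\frac{(1-\zeta)^p}{1-\zeta^p}\equiv1-p\kappa(\zeta)\pmod{p^2},\qquad \kappa(\zeta)=\frac{L(\zeta)}{1-\zeta^p}.
\]
Let $\phi$ be the automorphism $\zeta\mapsto\zeta^p$. A quotient $\eta=(1-\zeta)/(1-\zeta')$ is an $\ell$-th root of unity times a real unit. Hence $\eta^p/\phi(\eta)$ is a unit of $K$ congruent to $1-p(\kappa(\zeta)-\kappa(\zeta'))$ modulo $p^2$. As $p$ is Wieferich, $\kappa(\zeta)$ is congruent modulo $p$ to a constant $\kappa$. Thus, for every $\zeta$ with $\zeta^\ell=1$,
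\[
\sum_{0<r<tp,\ p\nmid r}\frac{\zeta^r}{r}\equiv(1+\zeta^p+\dots+\zeta^{(t-1)p})L(\zeta)\equiv\kappa(1-\zeta^{tp})\pmod p.
\]
Substituting $r\mapsto tp-r$ in the sum for $f(j)$, we obtain
\[
f(i)-f(j)\equiv\sum_{\substack{0<r<tp,\ p\nmid r\\ r\equiv i\ (\ell)}}\frac1r\equiv\frac\kappa\ell\sum_{\zeta^\ell=1}(\zeta^{-i}-\zeta^{j})=0\pmod p.
\]

\smallskip
\emph{Step 2: the rank.} Given $(c_j)\in\ker\mathbf A$, put
\[
Q(x)=\sum_jc_j\prod_{j'\ne j}(x+j'),\qquad P(x)=\sum_jc_jf(j)\prod_{j'\ne j}(x+j').
\]
Then $P(k)=f(k)Q(k)$ for all $k\in\pm I$. If $\dim\ker\mathbf A>2\ell$, we can choose a nonzero vector for which $P$ and $Q$ have degree less than $\nu-\ell$. Then $Q\ne0$. The polynomial
\[
2x(x+\ell)\bigl(P(x+\ell)Q(x)-P(x)Q(x+\ell)\bigr)-(2x+\ell)Q(x)Q(x+\ell)
\]
has degree at most $2\nu-2\ell$. By \eqref{eq:diff} it has at least $2\nu-\ell+1$ zeros, so it vanishes. Thus the rational function $P/Q$ satisfies \eqref{eq:diff} identically. This is impossible, because the finite residues sum to $0$ on the left and to $1$ on the right. Hence $\mathbf A$ has a nonzero minor $\Delta$ of size at least $\nu-2\ell$, on rows $I_1$ and columns $I_2$ say.

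\smallskip
\emph{Step 3: the upper bound.} Let $\mathbf C=(1/(i+j))$, and let $d(J)$ be its principal minor on $J$. Expand $\Delta$ as the determinant of a difference of two matrices. There are at most $4^\nu$ terms. Each is, up to sign, a product of at most $\nu$ values $f(i)=O(\log X)$ with $\det\mathbf C_{J_1,J_2}\det\mathbf C_{J_1',J_2'}$, for partitions $I_s=J_s\sqcup J_s'$. Since $\mathbf C$ is positive definite, $(\det\mathbf C_{J_1,J_2})^2\le d(J_1)d(J_2)$. Cauchy's formula gives
\[
-\log d(J)\ge\sum_{\substack{i,j\in J\\ i\ne j}}\log\frac{i+j}{|i-j|}=\sum_{k\text{ odd}}\frac2k\bigl(G_k(J)-\#J\bigr),\qquad G_k(J)=\sum_{i,j\in J}e^{-k|\log(i/j)|}.
\]
The kernel $e^{-k|x-y|}$ is positive definite. Hence, for fixed $k$,
\[
G_k(J_s)+G_k(J_s')\ge\tfrac12G_k(I_s)\sim\frac{\nu^2}{2(k+1)},
\]
where the last step is a Riemann sum. We truncate the nonnegative series in $k$ and use $\sum_{k\text{ odd}}1/(k(k+1))=\log2$. This yields
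\begin{equation}\label{eq:upper}
\log|\Delta|\le-(1-1/\ell)^2X^2\log2+o(X^2).
\end{equation}

\smallskip
\emph{Step 4: the denominator.} Primes $p>2X$ do not divide it. Primes $p\le\sqrt{2X}$ contribute $O(X^{3/2}\log X)$ to its logarithm. For the remaining primes, $v_p(f(i))\ge-1$ and $v_p(i+j)\le1$. If $i$ is not $p$-good, then $i\ge tp$ and $i\equiv tp\pmod\ell$ for some $1\le t<\ell$. So the number of such $i$ is
\[
b_p\le\frac1\ell\sum_{t=1}^{\ell-1}\max(X-tp,0)+\ell.
\]
Multiply the corresponding rows and columns by $p^2$. If $p$ is Wieferich, Step~1 shows that the matrix becomes $p$-integral. Otherwise it does so after we also multiply every row by $p$.

Let $\theta(2X)$ be the sum of $\log p$ over the non-Wieferich primes $p\le2X$. The prime number theorem gives
\[
-\log|\Delta|\le4\sum_{p\le2X}b_p\log p+\nu\,\theta(2X)+o(X^2)\le\frac{2X^2}{\ell}\sum_{t=1}^{\ell-1}\frac1t+X\theta(2X)+o(X^2).
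\]
Comparing with \eqref{eq:upper}, we find
\[
\liminf_{X\to\infty}\frac{\theta(2X)}X\ge\Bigl(1-\frac1\ell\Bigr)^2\log2-\frac2\ell\sum_{t=1}^{\ell-1}\frac1t.
\]
The right side exceeds $0.572-0.533>0$ for $\ell=11$, and $0.590-0.478>0$ for $\ell=13$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm4}}

In both cases $\alpha=1$, by Proposition~\ref{prop:count}(4). For each large non-Wieferich prime $p$, choose a unit $1+pv$ with $v\notin p\OO_K$. Its norm is $1$, so $\operatorname{Tr}v\equiv0\pmod p$. As $p\nmid n$, it follows that $v\notin\Z+p\OO_K$.

Put $V=\OO_K/p\OO_K$ in case (L), and $V=\OO_K/(\Z+p\OO_K)$ in case (O). Then $\dim V=5$, and $v$ is nonzero in $V$. Let $\Lambda\subseteq\OO_{K,p}$ run over the preimages of the three-dimensional subspaces of $V$ that do not contain $v$. Let $\mathcal B_p$ consist of the lattices $p\Lambda$ in case (L), and $\Z_p+p\Lambda$ in case (O). They are closed under multiplication because they contain $p^2\OO_{K,p}$. They have index $p^7$, and there are $\gg p^6$ of them. By Proposition~\ref{prop:wief} and Lemma~\ref{lem:turan}, almost every $\mm$ of index at most $X$ has $\mm_p\in\mathcal B_p$ for some $p>\log\log X$.

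We discard the $\mm$ whose index is divisible by primes $p>\log\log X$ and $q$ with $q^{n!}\equiv1\pmod p$. For given $p$, such $q$ exceed $p^{1/n!}$ and lie in at most $n!$ residue classes. By \eqref{eq:sieve}, Proposition~\ref{prop:count}(2) and the Brun--Titchmarsh inequality, the proportion discarded is
\[
\ll\sum_{p>\log\log X}\frac1p\sum_{\substack{q\le X\\ q^{n!}\equiv1\ (p)}}\frac1q\ll\sum_{p>\log\log X}\frac1p\Bigl(p^{-1/n!}+\frac{\log\log X}p\Bigr)=o(1).
\]

Take a remaining $\mm$ and a prime $p>\log\log X$ with $\mm_p\in\mathcal B_p$. For every $q\ne p$, the index of $U(\mm_q)$ in $\OO_{K,q}^\times$ is prime to $p$. So $(1+pv)^t\in E^{(p)}$ for some even $t$ prime to $p$. Define $\mm'\in\FF$ by $\mm'_p=\mm_p+\Z_p\,pv$ and $\mm'_q=\mm_q$ for $q\ne p$. Then $[\mm':\mm]=p$. The quotient $U(\mm'_p)/U(\mm_p)$ has order $p$ and is generated by $(1+pv)^t$. Corollary~\ref{cor:norm}(2) gives $H_{\mm,\Sigma}=H_{\mm',\Sigma}$.

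Finally, $p^3$ choices of $\Lambda$ lead to the same $\mm'$. So almost every member shares its field with at least $(\log\log X)^3$ members of the same index, and the number of distinct fields is $o(N(X))$. \qed

\section{Concluding remarks}

\begin{enumerate}
\item \emph{A fixed order.} A sum of two ideals of $\OO$ is again a level. By Corollary~\ref{cor:norm}(1), in every degree each finite abelian $L/K$ therefore has a greatest modulus of $\OO$ whose ray class field contains it. The failures in Theorems~\ref{thm2} and~\ref{thm4} come from varying the order.
\item \emph{Other fields.} Theorem~\ref{thm4} shows that the degree bounds of Theorem~\ref{thm3}(2) cannot be raised. We have not shown that the conclusion fails for \emph{every} field of larger degree. The proof applies unchanged to any quintic field in case (L), and any sextic field in case (O), whose non-Wieferich primes have positive lower density. We do not know this property for general fields.
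\end{enumerate}

\end{document}
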